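# The discrete delta Bose gas on the circle by the method of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Diejen proved that Hall–Littlewood polynomials, evaluated at Bethe roots, form an orthogonal eigenbasis for an integrable lattice version of the repulsive delta Bose gas on the circle. We give a short proof in which the eigenvalue equations, orthogonality, completeness and norms are all read off from one identity. Poisson summation writes the relevant kernel as a sum over the affine symmetric group, and an elementary lemma about roots evaluates every term. The proof needs no verification of the Bethe Ansatz at the walls, no adjointness computation, and no prior orthogonality theory of Hall–Littlewood polynomials.

## 1. The theorem

Fix integers $n\ge2$, $m\ge1$ and a real number $t\in(-1,1)$. We use the convention $0^0=1$.

Let $V=\{x\in\mathbb R^n:\sum x_j=0\}$. The *roots* are the vectors $e_j-e_k$ with $j\ne k$, and those with $j<k$ are *positive*. We write $\alpha(x)=\langle\alpha,x\rangle$. Let $Q=\mathbb Z^n\cap V$, and let $P$ be the orthogonal projection of $\mathbb Z^n$ to $V$. These lattices are dual, $[P:Q]=n$, and $\rho=\frac12\sum_{\alpha>0}\alpha$ lies in $P$. Put

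$$A=\{x\in V:0<\alpha(x)<1\text{ for all }\alpha>0\},\qquad \Lambda=P\cap m\overline A .$$

A *mirror of level $l$* is a hyperplane $\alpha(x)=b$ with $b\in l\mathbb Z$. The reflections in these mirrors generate $\mathfrak S_n\ltimes lQ$. The group $W=\mathfrak S_n\ltimes mQ$ is generated by the reflections $r_j$ in $x_j=x_{j+1}$ and $r_0$ in $x_1-x_n=m$. Let $\ell$ be its length function. We use three textbook facts [H, Chapter 4 and §5.12].

* **(W1)** The group $\mathfrak S_n\ltimes lQ$ permutes the components of the complement of its mirrors simply transitively, and $l\overline A$ is a fundamental domain.
* **(W2)** The length $\ell(w)$ is the number of mirrors of level $m$ separating $mA$ from $w(mA)$.
* **(W3)** The stabilizer $W_\lambda$ of $\lambda\in\Lambda$ is generated by the $r_j$ that fix $\lambda$. Each coset $W_\lambda w$ has a unique shortest element $w'$, and $\ell(uw')=\ell(u)+\ell(w')$ for $u\in W_\lambda$.

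**The model** [D06]. For $x\in P$, let $w_x$ be the shortest element of $W$ with $w_xx\in\Lambda$. For $1\le k\le n-1$, let $\Omega_k\subset P$ consist of the projections of the $0/1$ vectors with $k$ ones. The Laplacians act on functions $\psi:\Lambda\to\mathbb C$ by

$$(L_k\psi)(\lambda)=\sum_{x\in\lambda+\Omega_k}t^{\ell(w_x)}\,\psi(w_xx).$$

The Hilbert space is $\ell^2(\Lambda,\Delta)$, with the positive weights

$$\Delta_\lambda=\prod_{\substack{j<k\\ \lambda_j=\lambda_k}}\frac{1-t^{k-j}}{1-t^{k-j+1}}\ \prod_{\substack{j<k\\ \lambda_j-\lambda_k=m}}\frac{1-t^{n-k+j}}{1-t^{n-k+j+1}} .$$

**The wave functions.** For $x\in P$ and $\xi\in V$, put

$$\Psi_x(\xi)=\sum_{\sigma\in\mathfrak S_n}C(\sigma\xi)\,e^{i\langle x,\sigma\xi\rangle},\qquad C(\xi)=\prod_{\alpha>0}c(\alpha(\xi)),\qquad c(u)=\frac{1-te^{-iu}}{1-e^{-iu}} .$$

In the variables $z_j=e^{i\xi_j}$, the function $\Psi_x$ is an alternating Laurent polynomial divided by $\prod_{j<k}(z_j-z_k)$. It is therefore a symmetric trigonometric polynomial. Next put

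$$\theta(u)=\int_0^u\frac{(1-t^2)\,dv}{1-2t\cos v+t^2},\qquad\text{so that}\qquad e^{i\theta(u)}=\frac{e^{iu}-t}{1-te^{iu}},$$

and define a map $F:V\to V$ and its Jacobian by

$$F(\xi)=m\xi+\sum_{\alpha>0}\theta(\alpha(\xi))\,\alpha,\qquad J=\det F' .$$

The *Bethe equations* say that $e^{i\beta(F(\xi))}=1$ for all roots $\beta$. Their solution set is $B=F^{-1}(2\pi P)$.

**Theorem 1 (van Diejen).**

**(a)** For each $\mu\in\Lambda$, the equation $F(\xi)=2\pi(\rho+\mu)$ has a unique solution $\xi_\mu$. The $\xi_\mu$ are distinct and are exactly the points of $B\cap2\pi A$. They depend smoothly on $t$, and $\xi_\mu=2\pi(\rho+\mu)/(m+n)$ at $t=0$.

**(b)** The functions $\psi_\mu(\lambda)=\Psi_\lambda(\xi_\mu)$ satisfy

$$L_k\psi_\mu=E_k(\xi_\mu)\,\psi_\mu,\qquad E_k(\xi)=\sum_{\nu\in\Omega_k}e^{i\langle\nu,\xi\rangle}.$$

**(c)** The $\psi_\mu$, $\mu\in\Lambda$, form an orthogonal basis of $\ell^2(\Lambda,\Delta)$, with squared norms

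$$N_\mu=n\,|C(\xi_\mu)|^2J(\xi_\mu)>0 .$$

**(d)** The $L_k$ commute, $L_k^*=L_{n-k}$, and every operator commuting with all the $L_k$ is a polynomial in them.

This comprises Theorems 4.1 and 5.1–5.3 of [D06], together with the value of the norms, which was proved in [D26].

## 2. Earlier proofs and what is new

**The original proof** [D06] follows the Bethe Ansatz of Lieb and Liniger [LL] and then argues with operators. It reduces the boundary convention to reflection relations, computes the matrices of the $L_k$, and proves that $L_k^*=L_{n-k}$. It verifies the Ansatz at the linear walls and, separately, at the affine wall. It constructs the roots by the convexity argument of Yang and Yang [YY] and locates them by two estimates. Finally it proves $\psi_\mu\ne0$ by a rational function identity of Macdonald, and deduces orthogonality from the simplicity of the joint spectrum.

**Algebraic treatments** were later given by Korff [K], using the algebraic Bethe Ansatz for $q$-bosons, and by van Diejen and Emsiz [DE], using the double affine Hecke algebra.

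**The most direct proof of (c)** that I know is van Diejen's recent one [D26]. Poisson summation along $F$, used formally for the continuous model in [UKR], turns the sum over Bethe roots into twisted torus integrals of products of Hall–Littlewood polynomials. The nonzero integrals are identified, evaluated by the classical Hall–Littlewood orthogonality in fewer variables, and summed by the $q$-Chu–Vandermonde formula. The eigenvalue equations (b) are not part of that result.

We obtain (b) and (c) together from one identity. Call $x\in P$ *near* $\Lambda$ if $x=\lambda+\nu$ with $\lambda\in\Lambda$ and $|\alpha(\nu)|\le1$ for all roots $\alpha$. This includes the points of $\Lambda$ and all points used by the Laplacians.

**Theorem 2.** If $\kappa\in\Lambda$ and $x$ is near $\Lambda$, then

$$\sum_{\mu\in\Lambda}\frac{\Psi_x(\xi_\mu)\,\overline{\Psi_\kappa(\xi_\mu)}}{N_\mu}=\sum_{w\in W:\ wx=\kappa}t^{\ell(w)} .\tag{1}$$

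For $x\in\Lambda$ this is the orthogonality relation of [D26]. For $x\notin\Lambda$ it yields the boundary convention that defines the $L_k$.

**The new step is Lemma 3**, which shows that each $w\in W$ contributes either $t^{\ell(w)}$ or $0$ to the Poisson sum. It replaces the whole evaluation stage of [D26]. Since it remains valid one step outside $\Lambda$, it also replaces the reflection relations and both Bethe Ansatz computations of [D06]. The matrices of the $L_k$ are never computed, and adjointness and nonvanishing come out as consequences.

The other ingredients are known, and we prove them for completeness. The convexity argument is from [YY]. The use of equivariance, Poisson summation and a square unitary matrix follows [D26]. Formula (7) below is classical [M]. Expanding a completeness kernel in products of two-body amplitudes goes back to Gaudin's work on the line [G]; see also [HO]. Liu, Saenz and Wang [LSW] used related sums of contour integrals over the affine symmetric group for stochastic particle systems on a ring.

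## 3. The proof

### 3.1. The Bethe roots

The map $F$ is the gradient of $U(\xi)=\frac m2|\xi|^2+\sum_{\alpha>0}\int_0^{\alpha(\xi)}\theta(u)\,du$. Since $\theta'>0$, the Hessian satisfies $F'\ge m\cdot\mathrm{Id}$. Hence $U-\langle y,\cdot\rangle$ has exactly one critical point for each $y\in V$. So $F$ is a diffeomorphism of $V$ with $J>0$, and $F^{-1}$ depends smoothly on $t$ by the implicit function theorem.

The function $\theta$ is odd and satisfies $\theta(u+2\pi)=\theta(u)+2\pi$. Also $\sum_{\alpha>0}\alpha(x)\alpha=nx$ on $V$. Therefore

$$F(\sigma\xi+2\pi q)=\sigma F(\xi)+2\pi(m+n)q\qquad(\sigma\in\mathfrak S_n,\ q\in Q).\tag{2}$$

In particular, $J$ is invariant under $\mathfrak S_n\ltimes2\pi Q$. Mirrors are fixed sets of reflections, so the equivariant bijection $F$ carries the mirrors of level $2\pi$ onto those of level $2\pi(m+n)$.

Since $\rho_j-\rho_{j+1}=1$ and $\rho_1-\rho_n=n-1$, we have $P\cap(m+n)A=\rho+\Lambda$. Thus (W1) and (2) give the following.

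> $(*)$ The points of $B$ lying on no mirror of level $2\pi$ are the points $\sigma\xi_\mu+2\pi q$ with $(\sigma,\mu,q)\in\mathfrak S_n\times\Lambda\times Q$, each occurring once.

At $t=0$ we have $F=(m+n)\,\mathrm{Id}$, so $\xi_\mu=2\pi(\rho+\mu)/(m+n)\in2\pi A$. As $t$ varies, $\xi_\mu$ never meets a mirror, so it stays in $2\pi A$. This proves (a), and shows that the numbers $N_\mu$ are finite and positive.

### 3.2. The contribution of one image

Let $T=V/2\pi Q$, with Haar measure of total mass one. Its characters are the $e^{i\langle y,\xi\rangle}$ with $y\in P$. The two-body amplitude is

$$s(u)=\frac{c(u)}{c(-u)}=-e^{i\theta(u)}=t-(1-t^2)\sum_{p\ge1}t^{p-1}e^{ipu}.\tag{3}$$

Fix $w\in W$. Each of the $\ell(w)$ mirrors separating $mA$ from $w(mA)$ has a unique equation $\beta(\cdot)=b$, with $\beta$ a root and $b\in m\mathbb Z$, such that

$$\beta<b\ \text{ on }mA,\qquad \beta>b\ \text{ on }w(mA).\tag{4}$$

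Let $\Phi_w$ be the set of roots $\beta$ that occur. Define

$$S_w(\xi)=\prod s(\beta(\xi)),$$

with one factor for each separating mirror.

**Lemma 3.** If $\kappa\in\Lambda$ and $x$ is near $\Lambda$, then

$$\int_TS_w(\xi)\,e^{i\langle wx-\kappa,\xi\rangle}\,d\xi=\begin{cases}t^{\ell(w)}&\text{if }wx=\kappa,\\0&\text{otherwise.}\end{cases}$$

*Proof.* By (3), $S_w$ equals $t^{\ell(w)}$ plus an absolutely convergent series in characters $e^{i\langle y,\xi\rangle}$, where

$$y=\beta_1+\dots+\beta_r,\qquad r\ge1,\quad\beta_1,\dots,\beta_r\in\Phi_w .$$

It suffices to show that no such $y$ equals $\kappa-wx$.

Suppose that $\beta,\gamma\in\Phi_w$ and $\langle\beta,\gamma\rangle<0$. Adding their inequalities (4) shows that $\beta+\gamma\ne0$, so $\beta+\gamma$ is a root. The same added inequalities then show that $\beta+\gamma\in\Phi_w$. Consequently, if we write $y$ as above with $r\ge1$ minimal, all the $\langle\beta_j,\beta_k\rangle$ are nonnegative. Hence

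$$\beta_1(y)\ge\langle\beta_1,\beta_1\rangle=2 .$$

On the other hand, write $x=\lambda+\nu$ as in the definition of "near". Then $wx=w\lambda+\sigma\nu$, where $\sigma$ is the linear part of $w$. By (4), $\beta_1(\kappa)\le\beta_1(w\lambda)$. Hence

$$\beta_1(\kappa-wx)\le-\beta_1(\sigma\nu)\le1 .$$

So $y\ne\kappa-wx$. ∎

### 3.3. Summing the images: proof of Theorem 2

Consider the function

$$f(\xi)=\frac{\Psi_x(\xi)}{C(\xi)}\,e^{-i\langle\kappa,\xi\rangle}.$$

It is smooth on $T$ and vanishes on the mirrors of level $2\pi$, because $1/C$ has these properties. Since $\Psi_x$ and $|C|^2$ are symmetric,

$$\sum_{\sigma\in\mathfrak S_n}f(\sigma\xi)=\frac{\Psi_x(\xi)\overline{\Psi_\kappa(\xi)}}{|C(\xi)|^2}.$$

By $(*)$, the left side of (1) is therefore the left side of

$$\frac1n\sum_{\xi\in B/2\pi Q}\frac{f(\xi)}{J(\xi)}=\sum_{q\in Q}\int_Tf(\xi)\,e^{i\langle q,F(\xi)\rangle}\,d\xi .\tag{5}$$

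Equation (5) is Poisson summation. Indeed, by (2), $F$ induces a diffeomorphism from $T$ to the torus $V/2\pi(m+n)Q$, whose Euclidean volume is $(m+n)^{n-1}$ times that of $T$. Average the Fourier series of the smooth function $(f/J)\circ F^{-1}$ over the subgroup $2\pi P/2\pi(m+n)Q$, which has order $n(m+n)^{n-1}$. Only the frequencies in $Q$ survive. Changing variables by $F$ in their coefficients gives (5).

It remains to recognize the integrands. Let $w\in W$ be the map $v\mapsto\sigma v+mq$. For $\alpha>0$, put $\varepsilon_\alpha=1$ if $\sigma^{-1}\alpha$ is negative, and $\varepsilon_\alpha=0$ otherwise. Then $w(mA)$ lies in the strip $km<\alpha<(k+1)m$ with $k=\alpha(q)-\varepsilon_\alpha$. Since $s(-u)=s(u)^{-1}$, the mirrors orthogonal to $\alpha$ contribute $s(\alpha(\xi))^k$ to $S_w$. By (3),

$$\prod_{\alpha>0}s(\alpha(\xi))^{-\varepsilon_\alpha}=\frac{C(\sigma^{-1}\xi)}{C(\xi)},\qquad \prod_{\alpha>0}s(\alpha(\xi))^{\alpha(q)}=e^{i\langle q,F(\xi)-m\xi\rangle}.$$

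No sign appears in the second formula because $\sum_{\alpha>0}\alpha(q)=2\langle\rho,q\rangle$ is even. Multiplying the two formulas gives

$$S_w(\xi)\,e^{i\langle wx,\xi\rangle}=\frac{C(\sigma^{-1}\xi)\,e^{i\langle x,\sigma^{-1}\xi\rangle}}{C(\xi)}\;e^{i\langle q,F(\xi)\rangle}.\tag{6}$$

Summing (6) over $\sigma$, we see that the right side of (5) is

$$\sum_{w\in W}\int_TS_w(\xi)\,e^{i\langle wx-\kappa,\xi\rangle}\,d\xi .$$

Lemma 3 now gives (1). ∎

### 3.4. Reading off Theorem 1

**The weights.** The product defining $\Delta_\lambda$ is another way of writing

$$\Delta_\lambda^{-1}=\sum_{w\in W_\lambda}t^{\ell(w)}.\tag{7}$$

To check this, arrange $r_0,\dots,r_{n-1}$ in a cycle. Those fixing $\lambda$ form a proper subset, hence a union of maximal arcs. By (W3), $W_\lambda$ is the direct product of the symmetric groups that these arcs generate. Counting inversions, an arc of $p-1$ generators contributes

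$$\prod_{k=1}^p\frac{1-t^k}{1-t}=\prod_{1\le j<k\le p}\frac{1-t^{k-j+1}}{1-t^{k-j}} .$$

This is one factor $(1-t^{d+1})/(1-t^d)$ for each subarc of $d$ generators. The subarcs avoiding $r_0$ are $r_j,\dots,r_{k-1}$ with $j<k$ and $\lambda_j=\lambda_k$, and they have $d=k-j$. The subarcs containing $r_0$ are $r_k,\dots,r_{n-1},r_0,\dots,r_{j-1}$ with $j<k$ and $\lambda_j-\lambda_k=m$, and they have $d=n-k+j$. This proves (7).

**Proof of (c).** Take $x\in\Lambda$ in (1). By (W1) and (7), the right side is $\delta_{x,\kappa}/\Delta_\kappa$. So the square matrix

$$\Bigl(\sqrt{\Delta_\lambda/N_\mu}\;\Psi_\lambda(\xi_\mu)\Bigr)_{\lambda,\mu\in\Lambda}$$

has orthonormal rows. Its columns are then orthonormal too, which is (c).

**Proof of (b).** Let $x$ be near $\Lambda$, and put $x^+=w_xx$. The set $\{w:wx=\kappa\}$ is the coset $W_\kappa w_x$ if $\kappa=x^+$, and is empty otherwise. By (W3), the right side of (1) at $x$ is $t^{\ell(w_x)}$ times its value at $x^+$, for every $\kappa\in\Lambda$. The matrix $(\Psi_\kappa(\xi_\mu))$ is invertible by (c), so

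$$\Psi_x(\xi_\mu)=t^{\ell(w_x)}\,\Psi_{x^+}(\xi_\mu)\qquad\text{for all }\mu\in\Lambda .$$

Therefore

$$(L_k\psi_\mu)(\lambda)=\sum_{\nu\in\Omega_k}\Psi_{\lambda+\nu}(\xi_\mu)=E_k(\xi_\mu)\,\Psi_\lambda(\xi_\mu).$$

The last equality holds for each plane wave in $\Psi$ separately, because $E_k$ is symmetric.

**Proof of (d).** The $L_k$ are diagonal in one orthogonal basis, so they commute. Also $L_k^*=L_{n-k}$, because $\overline{E_k}=E_{n-k}$. The $E_k(\xi)$ are the elementary symmetric functions of the numbers $z_j=e^{i\xi_j}$, whose product is $1$. They determine $\xi$ modulo $\mathfrak S_n\ltimes2\pi Q$, so the joint spectrum is simple by $(*)$. An operator commuting with all the $L_k$ is thus diagonal in the basis $\psi_\mu$, and by interpolation it is a polynomial in the $L_k$.

This completes the proof of Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

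### 4.1. The continuum limit

As in [D06] and [D26], Theorem 1 implies Dorlas' orthogonality [Do] of the Lieb–Liniger wave functions, together with the Gaudin–Korepin norm formula [Ko]. We include the short deduction. For $g>0$ put

$$F_\infty(\eta)=\eta+2\sum_{\alpha>0}\arctan\Bigl(\frac{\alpha(\eta)}g\Bigr)\alpha,\qquad C_\infty(\eta)=\prod_{\alpha>0}\frac{\alpha(\eta)-ig}{\alpha(\eta)} .$$

As in §3.1, $F_\infty$ is an $\mathfrak S_n$-equivariant diffeomorphism of $V$. So for $\mu\in P$ with $\mu_1\ge\dots\ge\mu_n$, the point $\eta_\mu=F_\infty^{-1}(2\pi(\rho+\mu))$ has distinct coordinates. Set $\phi_\mu(y)=\sum_\sigma C_\infty(\sigma\eta_\mu)e^{i\langle y,\sigma\eta_\mu\rangle}$.

**Corollary 4.** With respect to Euclidean measure on $V$,

$$\int_A\phi_\mu\overline{\phi_{\mu'}}\,dy=\delta_{\mu,\mu'}\sqrt n\;|C_\infty(\eta_\mu)|^2\det F_\infty'(\eta_\mu).$$

*Proof.* Take $t=e^{-g/m}$, let $m\to\infty$, and put $G_m(\eta)=F(\eta/m)$. Since $m^{-1}\theta'(u/m)\to2g/(g^2+u^2)$ locally uniformly, $G_m\to F_\infty$ locally in $C^1$. Since $G_m'\ge\mathrm{Id}$ and $G_m(m\xi_\mu)=F_\infty(\eta_\mu)$,

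$$|m\xi_\mu-\eta_\mu|\le|F_\infty(\eta_\mu)-G_m(\eta_\mu)|\to0 .$$

Hence $C(\sigma\xi_\mu)\to C_\infty(\sigma\eta_\mu)$ and $m^{1-n}J(\xi_\mu)\to\det F'_\infty(\eta_\mu)$. Moreover $\psi_\mu(\lambda)-\phi_\mu(\lambda/m)\to0$ uniformly in $\lambda\in\Lambda$.

We have $0<\Delta_\lambda\le1$, and $\Delta_\lambda=1$ except at the $O(m^{n-2})$ boundary points. Multiply the orthogonality relations of Theorem 1(c) by $m^{1-n}/\sqrt n$, the covolume of $P/m$, and pass to the limit of the Riemann sums. ∎

### 4.2. Other root systems

The proof of (c) uses no identity special to the symmetric group. It therefore also gives orthogonality and norms for periodic Macdonald spherical functions of any type (compare [DE]). I am not aware of an earlier proof in this generality.

Let $R$ be an irreducible reduced crystallographic root system spanning $V$. Let $W_0$ be its Weyl group, $h$ its Coxeter number, and $Q\subset P$ its root and weight lattices. A superscript $\vee$ refers to the dual system. Choose $W_0$-invariant parameters $t_\alpha\in(-1,1)$.

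Define $C$, $\Psi_x$ and $\theta_\alpha$ as before, using $W_0$ and $t_\alpha$ in place of $\mathfrak S_n$ and $t$. Put

$$\Lambda=\{\lambda\in P:0\le\alpha^\vee(\lambda)\le m\ \ \forall\alpha>0\},\qquad\Lambda^\vee=\{\mu\in P^\vee:0\le\alpha(\mu)\le m\ \ \forall\alpha>0\},$$

$$F(\xi)=m\xi+\sum_{\alpha>0}\theta_\alpha(\alpha(\xi))\,\alpha^\vee,\qquad\xi_\mu=F^{-1}\bigl(2\pi(\rho^\vee+\mu)\bigr).$$

The group $W=W_0\ltimes mQ$ has mirrors $\alpha^\vee(x)\in m\mathbb Z$. Let $t_w$ be the product of the $t_\alpha$ over the mirrors separating the fundamental alcove from its image under $w$. Put $W_\lambda(t)=\sum_{w\in W_\lambda}t_w$.

**Proposition 5.** For $\mu,\mu'\in\Lambda^\vee$,

$$\sum_{\lambda\in\Lambda}\frac{\Psi_\lambda(\xi_\mu)\overline{\Psi_\lambda(\xi_{\mu'})}}{W_\lambda(t)}=\delta_{\mu,\mu'}\,[P:Q]\,|C(\xi_\mu)|^2\det F'(\xi_\mu).$$

*Proof.* Repeat Section 3 with the following changes.

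1. In §3.1, use $\sum_{\alpha>0}\alpha(x)\alpha^\vee=hx$ and the fact that the highest root has height $h-1$. Then $m+h$, $P^\vee$, $Q^\vee$, $\rho^\vee$, $\Lambda^\vee$ replace $m+n$, $P$, $Q$, $\rho$, $\Lambda$ there. The torus becomes $T=V/2\pi Q^\vee$.

2. In §3.2, write (4) and the two estimates of Lemma 3 with coroots, and replace $t^{\ell(w)}$ by $t_w$. Suppose $\beta,\gamma\in\Phi_w$, $\langle\beta,\gamma\rangle<0$ and $|\beta|\le|\gamma|$. As before $\gamma\ne-\beta$, so $\beta+\gamma$ is the reflection of $\beta$ in $\gamma^\perp$. Its coroot is $\beta^\vee+p\gamma^\vee$ with $p=|\gamma|^2/|\beta|^2\in\{1,2,3\}$. Adding the inequalities with coefficients $1$ and $p$ gives $\beta+\gamma\in\Phi_w$.

3. In §3.3, $\Psi_x$ is a trigonometric polynomial because the Weyl denominator divides every alternating one. The Poisson sum still runs over $Q$, and the factor $n$ becomes $[P^\vee:Q^\vee]=[P:Q]$. The exponent $\alpha(q)$ becomes $\alpha^\vee(q)$, and $\sum_{\alpha>0}\alpha^\vee(q)=2\langle\rho^\vee,q\rangle$ is even.

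4. In the proof of (c), the matrix is square. Indeed, the highest roots of $R$ and $R^\vee$ have the same multiset of coefficients, so $|\Lambda|=|\Lambda^\vee|$. (The two systems are isomorphic except in types $B$ and $C$, where both multisets are $\{1,2,\dots,2\}$.) Finally $W_\lambda(t)>0$. This follows from Macdonald's formula for finite Weyl groups [M, §2], which writes $W_\lambda(t)$ as a product of ratios $(1-a)/(1-a')$, with $a,a'$ nonconstant monomials in the $t_\alpha$. ∎
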